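# Static dependency pairs for relative termination over duplicating base systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Problem 106 of the RTA list asks whether dependency pairs can prove relative termination. The existing answers require a base system that never duplicates a variable. We treat the base as static higher-order dependency pairs treat β-reduction, by a computability argument.

1. We prove a chain criterion for every *computable* base. It is also complete if the base has no nested calls.
2. We give a polynomial test for computability. It covers all non-duplicating bases, and also distributivity used as an equation.
3. We determine exactly the bases over which the ordinary dependency pair method is sound. For quasi-terminating bases and finite main systems, a test with two rules suffices.
4. We obtain a subterm criterion that does not need quasi-termination.

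## 1 Introduction

Relative termination [6] asks whether a *main* system $\mathcal R$ can be applied only finitely often in reductions that may use a *base* system $\mathcal B$ without limit. It includes termination modulo equations, and it has applications in confluence, complexity and liveness analysis.

For ordinary termination, the standard tool is the *dependency pair (DP) method* [1, 8]. Problem 106 of the RTA List of Open Problems [16] asks whether this method can prove relative termination. Iborra et al. [12] showed that it can if $\mathcal B$ is non-duplicating and its right-hand sides contain no defined symbol of $\mathcal R$. Kassing et al. [13] removed the second condition. The first has remained: a duplicating base rule must be shown to apply only finitely often, for instance by moving it to $\mathcal R$. This excludes rewriting modulo distributivity, where one may expand and factor forever.

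Higher-order rewriting has met a similar obstacle. The β-rule duplicates, yet the *static* DP approach [14, 5] generates no pairs for it. In the framework of Fuhs and Kop [5], chains consist of minimal *non-computable* terms. The β-rule is handled once, in the theory of computability, and what is known about the arguments of a chain is then used in a subterm criterion. Here we let the base system take the place of β.

*Detailed contributions.* We define computability of a base system (Def. 5) and give a syntactic test for it (Thm. 7). Over a computable base, non-termination yields a chain of minimal non-computable terms (Thm. 11), and the converse holds for bases without nested calls (Thm. 12). For main systems whose defined symbols do not occur in the base, computability is exactly the condition under which the DP method is sound (Thm. 15). The subterm criterion is Thm. 21.

There are two limits. If the base has nested calls, our criterion is sound but not complete (Ex. 14). If the base is not computable, some of its rules must still be moved to the main system. Thm. 15 shows that the unmodified method is then unsound in general.

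*Related Work.* The closest works are [12, 13]. The criterion of [12] is a special case of Cor. 13. From [13] we take the observation that *two* calls in a right-hand side must be considered together. For non-duplicating bases, the criterion of [13] is complete even with nested calls. It has no subterm criterion, and [12] provides one only for quasi-terminating bases. Equational DPs [7] require linear equations, so they do not cover distributivity either.

Our proofs use semantic labelling [18] and Gramlich's interpretation of subterms by lists of reducts [9]. Accessibility is modelled on [3, 5]. Quantifying over all extensions of a system also underlies universal computability [10].

*Organisation of the paper.* §2 fixes notation. §3 introduces the restriction on base systems. §4 contains the chain criterion and shows that the restriction is optimal. §5 gives processors, and §6 concludes. The two longer proofs are sketched in the text and given in full in the appendix.

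## 2 Preliminaries

### 2.1 Relative rewriting

We use standard first-order notation [2]. The signature $\Sigma$ contains a constant. In a rule $\ell\to r$, the term $\ell$ is not a variable and contains all variables of $r$. Signatures and term rewriting systems (TRSs) may be infinite. Reduction is closed under substitution, so it suffices to rewrite *ground* terms, and we do so throughout.

We fix TRSs $\mathcal R$ and $\mathcal B$. A *step* uses a rule of $\mathcal R\cup\mathcal B$, and comes with its rule, position and substitution. We write $s\to_{\rm in}t$ for a step below the root. A term is *terminating* if no reduction from it has infinitely many $\mathcal R$-steps, and $\mathcal R/\mathcal B$ *terminates* if all terms are terminating.

A TRS is *non-duplicating* if no variable occurs more often on the right of a rule than on the left. It is *quasi-terminating* if every term has finitely many reducts.

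**Example 1.** Let $\mathcal B_\times$ consist of both orientations of associativity and commutativity for $+$ and $\cdot$, and of $x\cdot(y+z)=x\cdot y+x\cdot z$. Let $\mathcal R$ be
$$\begin{aligned}
\mathsf{minus}(x,0)&\to x & \mathsf{geo}(z,0,\mathsf s(y))&\to z\\
\mathsf{minus}(\mathsf s(x),\mathsf s(y))&\to\mathsf{minus}(x,y) &\quad \mathsf{geo}(z,\mathsf s(x),\mathsf s(y))&\to z+z\cdot\mathsf{geo}(z,\mathsf{minus}(x,y),\mathsf s(y)).
\end{aligned}$$
The last rule is self-embedding for $y:=\mathsf s(x)$, so simplification orderings fail. The methods of [12, 13] do not apply either, because the expansion rule duplicates and forms a cycle with its inverse.

### 2.2 Calls and chains

**Definition 2 (Dependency pairs, chains).** The set $\mathcal D$ of *tracked symbols* is the least set that contains

- the roots of the left-hand sides of $\mathcal R$, and
- the root of $\ell$, whenever $\ell\to r\in\mathcal B$ and $r$ contains a symbol of $\mathcal D$.

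A *call position* of $r$ is a position carrying a tracked symbol. A *dependency pair* is a rule $\ell\to r\in\mathcal R\cup\mathcal B$ together with a call position $p$ of $r$. We write it as $\ell^\sharp\Rrightarrow(r|_p)^\sharp$, where $\sharp$ marks the root symbol.

A *call step* $s\Rrightarrow t$ with this pair consists of a reduction $s\to_{\rm in}^*\ell\sigma$ such that $t=r|_p\sigma$. A *chain* is a sequence of consecutive call steps.

**Definition 3 (Active terms, critical steps).** A term is *active* if zero or more call steps with pairs of $\mathcal B$, followed by $\to_{\rm in}^*$, lead from it to an instance of a left-hand side of $\mathcal R$.

An instance $\ell\sigma\to r\sigma$ of a rule of $\mathcal B$ *forks* if $r|_p\sigma$ and $r|_q\sigma$ are active for two distinct call positions $p,q$ of $r$. A step or call step is *critical* if it uses a rule of $\mathcal R$ or a forking instance.

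The following facts are immediate.

- **(A1)** An active term has a tracked root, and it has a reduction containing an $\mathcal R$-step.
- **(A2)** If $s\to_{\rm in}t$ and $t$ is active, then so is $s$.
- **(A3)** If $\ell\to r\in\mathcal B$ and $r|_p\sigma$ is active for a non-variable position $p$ of $r$, then $\ell\sigma$ is active.
- **(A4)** The redex of a critical step is active.

**Example 4.** Let $\mathcal R=\{\mathsf a(\mathsf s(x))\to\mathsf b\}$ and $\mathcal B=\{\mathsf f(x)\to\mathsf c(\mathsf f(\mathsf s(x)),\mathsf a(0)),\ \mathsf f(x)\to\mathsf a(x)\}$. Every term $\mathsf f(t)$ is active and $\mathsf a(0)$ is not, so no instance forks. If we replace $\mathsf a(0)$ by $\mathsf a(\mathsf s(0))$, then every instance of the first base rule forks.

## 3 Restrictions on the base

### 3.1 Computable base systems

We think of an active call as carrying an ordinal budget. The base may move a call, copy it, or pass its budget on to one new call. A call may *fire*, which replaces it by any term with smaller budgets. We require that firing cannot go on forever.

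**Definition 5 (Computable base).** Let $X\subseteq\Sigma$ and let $\kappa$ be an ordinal. Extend $\Sigma$ by symbols $f_\alpha$ with *label* $\alpha$, for $f\in X$ and $0<\alpha<\kappa$. The symbols of $\Sigma$ have label $0$, and $f_0=f$. Define three TRSs.

- $\mathsf{Lab}(\mathcal B)$ contains every rule $\ell'\to r'$ that becomes a rule of $\mathcal B$ when labels are erased and satisfies the following. At most one symbol occurrence in $r'$ has a positive label, and that label is at most the label of the root of $\ell'$.
- $\mathsf{Dec}$ contains $f_\alpha(\vec x)\to f_\beta(\vec x)$ for all $\beta<\alpha$.
- $\mathsf{Fire}$ contains $f_\alpha(\vec x)\to u$ for all $\alpha>0$ and all ground terms $u$ whose labels are below $\alpha$.

We call $\mathcal B$ *computable on $X$* if $\mathsf{Fire}/(\mathsf{Lab}(\mathcal B)\cup\mathsf{Dec})$ terminates for every $\kappa$.

This property does not refer to the rules of $\mathcal R$. It can therefore be established once for a given base.

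**Example 6.** Toyama's rule $\mathsf f(0,1,x)\to\mathsf f(x,x,x)$ [17] terminates. It is not computable on $\{\mathsf a\}$ for a constant $\mathsf a$, since
$$\mathsf f(0,1,\mathsf a_1)\to\mathsf f(\mathsf a_1,\mathsf a_1,\mathsf a_1)\to_{\mathsf{Fire}}^{2}\mathsf f(0,1,\mathsf a_1).$$

### 3.2 A polynomial test

Assign to each $n$-ary symbol $f$ a polynomial $[f]$ with coefficients in $\mathbb N$. Its variables are $x_1,\dots,x_n$, and one more variable $\zeta$ if $f\in X$. Each of these variables must occur as a monomial on its own, with positive coefficient.

For a term $u$ with variables, let $[u]$ be its polynomial when $\zeta$ is set to $0$ at every symbol. If position $p$ carries a symbol of $X$, let $[u]_p$ be the polynomial obtained by keeping $\zeta$ at $p$ only. We compare polynomials coefficient by coefficient.

**Theorem 7.** Suppose that every rule $\ell\to r\in\mathcal B$ satisfies the following conditions.

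1. $[\ell]\ge[r]$.
2. If the root of $\ell$ is in $X$, then $[\ell]_\varepsilon\ge[r]_p$ for every position $p$ of $r$ that carries a symbol of $X$.

Then $\mathcal B$ is computable on $X$.

*Proof.* We evaluate polynomials in the ordinals, using natural sum and natural product [4]. These operations satisfy the laws of a commutative semiring, the sum is strictly monotonic, and the product is weakly monotonic. Hence coefficientwise inequalities remain valid, and every $[f]$ is strictly monotonic in each of its variables.

Let $e_0=0$, and let $e_\alpha=\omega^{\omega^\alpha}$ for $\alpha>0$. For $\alpha>0$, the ordinals below $e_\alpha$ include $\mathbb N$ and are closed under both operations. Interpret $f_\alpha$ as $[f]$ with $\zeta:=e_\alpha$.

The rules of $\mathsf{Dec}$ decrease the value. In a rule of $\mathsf{Fire}$, the left-hand side has value at least $e_\alpha$, and the right-hand side has value below $e_\alpha$.

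Now let $\ell'\to r'\in\mathsf{Lab}(\mathcal B)$ stem from $\ell\to r$. If $r'$ has no positive label, then the value of $\ell'$ is at least $[\ell]\ge[r]$, which is the value of $r'$. Otherwise $r'$ has a label $\beta$ at some position $p$, and the root of $\ell'$ has a label $\alpha\ge\beta$. The value of $\ell'$ is then at least
$$[\ell]_\varepsilon(\zeta:=e_\alpha)\ \ge\ [r]_p(\zeta:=e_\alpha)\ \ge\ [r]_p(\zeta:=e_\beta),$$
which is the value of $r'$.

So no step increases the value of a term, and each $\mathsf{Fire}$-step decreases it. ∎

**Corollary 8.** A non-duplicating TRS is computable on every $X$.

*Proof.* Let $[f]$ be the sum of its variables. ∎

**Example 9.** The base $\mathcal B_\times$ is computable on every $X$ that contains neither $+$ nor $\cdot$. Take $[+]=x_1+x_2+1$ and $[\cdot]=x_1+x_2+x_1x_2$, and take sums for all other symbols. Both operations are associative and commutative. Both sides of the distributive law evaluate to $2x+y+z+xy+xz+1$.

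## 4 Static dependency pairs for relative termination

### 4.1 The chain criterion

As in [5], we minimise counterexamples with respect to a property that is stronger than termination.

**Definition 10 (Computable terms and chains).** A term is *computable* if no reduction from it has infinitely many critical steps. A chain is *computable* if all proper subterms of its terms are computable.

Every computable term is terminating. Subterms and reducts of computable terms are computable.

**Theorem 11.** Let $\mathcal B$ be computable on $\mathcal D$. If $\mathcal R/\mathcal B$ does not terminate, then there is an infinite computable chain with infinitely many critical call steps.

*Proof (sketch).* Label each active computable subterm by its ordinal height, and each active non-computable subterm by a larger ordinal $\top$. A critical step with a computable contractum then becomes a $\mathsf{Fire}$-step. So a bad reduction from a minimal non-computable term must contain a critical step whose contractum is non-computable. Up to the first such step, every subterm labelled $\top$ is minimal non-computable and is reached from the initial term by a chain. That step extends the chain by a critical call step, and we repeat. The full proof is in Appendix A. ∎

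Call $\mathcal B$ *flat* if no call position of one of its right-hand sides lies strictly below another.

**Theorem 12.** Let $\mathcal B$ be flat. If there is an infinite chain with infinitely many critical call steps, then $\mathcal R/\mathcal B$ does not terminate.

*Proof.* A call step $s_i\Rrightarrow s_{i+1}=r|_p\sigma$ gives a reduction $s_i\to_{\rm in}^*\ell\sigma\to r\sigma$. If it uses a forking instance, then $r|_q\sigma$ is active for some call position $q\ne p$. By flatness, $q$ is parallel to $p$. By (A1), we can continue with a reduction at or below $q$ that contains an $\mathcal R$-step.

In every case $s_i$ reduces to a term containing $s_{i+1}$, and the reduction has an $\mathcal R$-step if the call step is critical. Composing these reductions in context gives infinitely many $\mathcal R$-steps. ∎

**Corollary 13.** Let $\mathcal B$ be flat and computable on $\mathcal D$. Then $\mathcal R/\mathcal B$ terminates if and only if no chain has infinitely many critical call steps.

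If the right-hand sides of $\mathcal B$ contain no defined symbol of $\mathcal R$, then $\mathcal B$ is flat and has no pairs. Together with Cor. 8, this gives the criterion of [12]. In Ex. 4 there are no critical call steps, so the system terminates. The modified system of that example does not, by Thm. 12.

**Example 14.** Flatness is needed for completeness. With $\mathcal R=\{\mathsf g(x)\to\mathsf b\}$ and $\mathcal B=\{\mathsf f\to\mathsf g(\mathsf f)\}$, all call steps in $\mathsf f\Rrightarrow\mathsf f\Rrightarrow\cdots$ are critical. Yet $\mathcal R/\mathcal B$ terminates, because contracting a $\mathsf g$ erases the $\mathsf f$ below it.

*Discussion:* Thm. 11 gives a sound criterion for arbitrary bases. Choose $\mathcal B'\subseteq\mathcal B$ that is computable on the tracked symbols of $(\mathcal R\cup(\mathcal B\setminus\mathcal B'))/\mathcal B'$, and apply the theorem to that problem. The methods of [12, 13] must move every duplicating rule in this way. We need to move only enough rules to make the rest computable.

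### 4.2 The restriction is optimal

Say that $\mathcal R$ *lies above* $\mathcal B$ if no root of a left-hand side of $\mathcal R$ occurs in $\mathcal B$. Then $\mathcal D$ is the set of these roots, and our chains are the ordinary $(\mathit{DP}(\mathcal R),\mathcal R\cup\mathcal B)$-chains of [1]. By Thm. 12, an infinite chain refutes termination. We call the DP method *sound for $\mathcal R/\mathcal B$* if, conversely, the absence of infinite chains implies termination.

Let $\mathcal C_\varepsilon=\{\mathsf{or}(x,y)\to x,\ \mathsf{or}(x,y)\to y\}$ for a fresh symbol $\mathsf{or}$. In this subsection, all properties of $\mathcal B$ are required over every extension of its signature.

**Theorem 15.** For every TRS $\mathcal B$, the following are equivalent.

- (a) The DP method is sound for $\mathcal R/\mathcal B$ whenever $\mathcal R$ lies above $\mathcal B$.
- (b) $\mathcal B$ is computable on every set of symbols that do not occur in $\mathcal B$.
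- (c) $\mathcal B$ is computable on $\{\mathsf a\}$ for a fresh constant $\mathsf a$.

If $\mathcal B$ is quasi-terminating, then the following are equivalent as well.

- (d) The DP method is sound for $\mathcal R/\mathcal B$ whenever $\mathcal R$ is finite and lies above $\mathcal B$.
- (e) $\mathcal C_\varepsilon/\mathcal B$ terminates.

*Proof (sketch).* The systems $\mathsf{Fire}\cup\mathsf{Dec}$ and $\mathcal C_\varepsilon$ have no infinite chains, which gives necessity. For sufficiency, replace each maximal subterm with tracked root by a labelled constant, or by an $\mathsf{or}$-list of its reducts. This shows that minimal non-terminating terms have tracked roots. The full proof is in Appendix B. ∎

**Example 16.** Without quasi-termination, (e) does not imply (d). The following is modelled on Ohlebusch's work on infinitely branching systems [15]:
$$\begin{aligned}
\mathcal B&=\{\mathsf f(y,y,x)\to\mathsf f(\mathsf s(y),x,x),\ \ \mathsf{rand}(x)\to x,\ \ \mathsf{rand}(x)\to\mathsf{rand}(\mathsf t(x))\},\\
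\mathcal R&=\{\mathsf a\to\mathsf g(\mathsf{rand}(0)),\ \ \mathsf g(\mathsf t(x))\to\mathsf s(\mathsf g(x)),\ \ \mathsf g(0)\to0\}.
\end{aligned}$$

*Condition (d) fails.* The constant $\mathsf a$ reduces to every $\mathsf s^n(0)$. So $\mathsf f(\mathsf s^n(0),\mathsf a,\mathsf a)$ reduces to $\mathsf f(\mathsf s^{n+1}(0),\mathsf a,\mathsf a)$ using $\mathcal R$-steps, and $\mathcal R/\mathcal B$ does not terminate. Define ordinals by $m(\mathsf t(u))=m(u)+1$, $m(\mathsf{rand}(u))=m(u)+\omega$, and $m=0$ for other roots. No step increases $m$, and the only recursive pair $\mathsf g^\sharp(\mathsf t(x))\Rrightarrow\mathsf g^\sharp(x)$ decreases $m$ of its argument. Hence there is no infinite chain.

*Condition (e) holds.* A minimal non-terminating term for $\mathcal C_\varepsilon/\mathcal B$ cannot have root $\mathsf{or}$ or $\mathsf{rand}$, since root steps only select an argument or add $\mathsf t$'s around it. So it has the form $\mathsf f(u,v,w)$. Its arguments remain terminating under root steps, so infinitely many root steps are needed. For $n\ge2$, the $n$-th root step requires a reduct of $w$ that starts with $n-1$ symbols $\mathsf s$. Let $H(\mathsf s(u))=H(u)+1$, $H(\mathsf{or}(u,v))=\max(H(u),H(v))$, $H(\mathsf{rand}(u))=H(u)$, and $H=0$ for other roots. No step increases $H$, so $n-1\le H(w)$, a contradiction.

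## 5 The relative DP framework

**Definition 17 (DP problem).** A chain is *minimal* if all proper subterms of its terms are terminating. A *DP problem* is a pair $(\mathcal P,\mathcal Q)$ of sets of DPs. It is *finite* if no minimal chain over $\mathcal P\cup\mathcal Q$ uses $\mathcal P$ infinitely often.

For the initial problem, put into $\mathcal P$ the pairs of $\mathcal R$ and the pairs of all base rules that may fork. Put the remaining pairs into $\mathcal Q$. A base rule with fewer than two call positions never forks. If $\mathcal B$ is computable on $\mathcal D$ and the initial problem is finite, then $\mathcal R/\mathcal B$ terminates by Thm. 11.

### 5.1 The standard processors

The *dependency graph* has an edge from one pair to another if the second can follow the first in a chain. A *reduction pair* consists of a quasi-ordering $\succsim$ closed under contexts and substitutions, and a compatible well-founded ordering $\succ$ closed under substitutions.

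**Theorem 18.**

1. Let $\mathcal P\cup\mathcal Q$ be a finite set. If $(\mathcal P\cap C,\mathcal Q\cap C)$ is finite for every strongly connected component $C$ of the dependency graph, then $(\mathcal P,\mathcal Q)$ is finite.
2. Suppose $\mathcal R\cup\mathcal B\subseteq{\succsim}$ and $\mathcal P\cup\mathcal Q\subseteq{\succsim}\cup{\succ}$. If $(\mathcal P\setminus{\succ},\mathcal Q\setminus{\succ})$ is finite, then so is $(\mathcal P,\mathcal Q)$.

*Proof.* As in [1, 8], an infinite chain has a tail within one component in case 1, and a tail without strictly decreasing pairs in case 2. ∎

**Example 19.** We complete Ex. 1. The base is computable by Ex. 9, and the pairs are
$$\begin{aligned}
\mathsf{minus}^\sharp(\mathsf s(x),\mathsf s(y))&\Rrightarrow\mathsf{minus}^\sharp(x,y)\\
\mathsf{geo}^\sharp(z,\mathsf s(x),\mathsf s(y))&\Rrightarrow\mathsf{minus}^\sharp(x,y)\\
\mathsf{geo}^\sharp(z,\mathsf s(x),\mathsf s(y))&\Rrightarrow\mathsf{geo}^\sharp(z,\mathsf{minus}(x,y),\mathsf s(y)).
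\end{aligned}$$
Over $\mathbb N$, interpret $0$, $+$ and $\cdot$ by the constant $0$, and $\mathsf s$ by the successor. Interpret $\mathsf{minus}$, $\mathsf{minus}^\sharp$ and $\mathsf{geo}$ by their first argument, and $\mathsf{geo}^\sharp$ by its second. All rules decrease weakly and all pairs strictly. So $\mathcal R$ terminates modulo associativity, commutativity and distributivity.

### 5.2 The accessible subterm criterion

The usual subterm criterion [11] is unsound for relative termination, since a base rule such as $\mathsf c\to\mathsf s(\mathsf c)$ supplies subterms forever. Following [5], we count only descents through accessible arguments.

**Definition 20 (Accessibility).** Let $A$ be a set of pairs $(f,i)$. A *projection* passes from $f(t_1,\dots,t_n)$ to $t_i$. It is an *$A$-projection* if $(f,i)\in A$. The set $A$ is *accessible* if no sequence of $\mathcal B$-steps and projections contains infinitely many $A$-projections.

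We write $u\rhd_Av$ if $v$ is obtained from $u$ by projections, at least one of which is an $A$-projection.

If $\mathcal B$ is quasi-terminating, every $A$ is accessible. Indeed, infinitely many projections would give $\mathcal B$-reducts of unbounded depth of a single term.

**Theorem 21 (Accessible subterm criterion).** Let $A$ be accessible. Let $\nu$ select one argument of each symbol that is the root of a side of a pair in $\mathcal P\cup\mathcal Q$. Suppose $\nu(\ell)\unrhd\nu(u)$ for every pair $\ell^\sharp\Rrightarrow u^\sharp$ in $\mathcal P\cup\mathcal Q$, and let $E$ be the set of pairs with $\nu(\ell)\rhd_A\nu(u)$. If $(\mathcal P\setminus E,\mathcal Q\setminus E)$ is finite, then so is $(\mathcal P,\mathcal Q)$.

*Proof.* An infinite minimal chain $s_0\Rrightarrow s_1\Rrightarrow\cdots$ gives a sequence of steps and projections through $\nu(s_0),\nu(s_1),\dots$. By keeping the contexts that the projections discard, we can perform all its steps in a single reduction from the terminating term $\nu(s_0)$. So the sequence has finitely many $\mathcal R$-steps. After the last one, accessibility allows only finitely many $A$-projections. Hence a tail of the chain avoids $E$. ∎

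**Example 22.** Let $\mathcal B=\mathcal B_\times\cup\{\mathsf{rand}(x)\to x,\ \mathsf{rand}(x)\to\mathsf{rand}(\mathsf s(x))\}$. This base is duplicating and not quasi-terminating. Let $\mathcal R$ be
$$\mathsf{ack}(0,y)\to\mathsf s(y),\quad \mathsf{ack}(\mathsf s(x),0)\to\mathsf{ack}(x,\mathsf s(0)),\quad \mathsf{ack}(\mathsf s(x),\mathsf s(y))\to\mathsf{ack}(x,\mathsf{ack}(\mathsf s(x),y)).$$
The polynomials of Ex. 9 show that $\mathcal B$ is computable on $\{\mathsf{ack}\}$.

Put $m(\mathsf s(u))=m(u)+1$ and $m(\mathsf{rand}(u))=m(u)+\omega$. For other roots, let $m$ be the maximum over the arguments, and $0$ for constants. Neither $\mathcal B$-steps nor projections increase $m$, and projections through $\mathsf s$ decrease it. So $\{(\mathsf s,1)\}$ is accessible. Applying Thm. 21 to the first argument and then to the second removes all three pairs. Hence $\mathcal R/\mathcal B$ terminates.

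## 6 Conclusions and Future Work

Dependency pairs can prove relative termination over duplicating bases. For main systems that lie above the base, Thm. 15 identifies exactly the bases for which the method is sound. For other main systems, Thm. 11 gives a criterion that is complete over flat computable bases. In both settings, the standard processors and a subterm criterion are available.

*Future work.* A complete criterion for duplicating bases with nested calls would have to combine our labelling with the annotations of [13]. Usable rules for bases that are not quasi-terminating remain to be developed, and we have not implemented the method.

## Appendix A: The chain criterion

Throughout this appendix, $\mathcal B$ is computable on $\mathcal D$.

For a computable term $t$, let $h(t)$ be the supremum of the ordinals $h(t')+1$, where $t'$ is reached from $t$ by non-critical steps followed by one critical step. This is a well-founded recursion. No step increases $h$, and a critical step decreases it. Whether a step is critical does not depend on its context. So induction on $h(u)$ shows that $h(u)\le h(t)$ for every subterm $u$ of $t$.

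Choose an ordinal $\top$ above all the values $1+h(t)$, and define
$$\lambda(u)=\begin{cases}0&\text{if }u\text{ is not active},\\ 1+h(u)&\text{if }u\text{ is active and computable},\\ \top&\text{if }u\text{ is active and not computable}.\end{cases}$$
Let $\mathit{lab}(t)$ be obtained by labelling the root of each subterm $u$ of $t$ with $\lambda(u)$. By (A1), this is a term over the signature of Def. 5 for $X=\mathcal D$ and $\kappa=\top+1$.

Call a step *tame* if it is non-critical or its contractum is computable.

**Lemma 23.** Let $t\to t'$ be a tame step. Then $\mathit{lab}(t)$ rewrites to $\mathit{lab}(t')$ by one step followed by $\mathsf{Dec}$-steps. The first step is in $\mathsf{Fire}$ if $t\to t'$ is critical, and in $\mathsf{Lab}(\mathcal B)$ otherwise.

*Proof.* Let the step contract $\ell\sigma$ to $r\sigma$.

Suppose it is non-critical. Labels depend only on the subterm they sit on. So $\mathit{lab}(\ell\sigma)=\ell'\sigma'$ and $\mathit{lab}(r\sigma)=r'\sigma'$, where $\ell',r'$ are labelled versions of $\ell,r$ and $\sigma'(x)=\mathit{lab}(x\sigma)$. This holds even if $\ell$ is not linear. The instance does not fork, so $r'$ has at most one positive label, say at $p$. In that case $\ell\sigma$ is active by (A3). Either $\lambda(\ell\sigma)=\top$, or $\ell\sigma$ is computable and $h(r|_p\sigma)\le h(r\sigma)\le h(\ell\sigma)$. Hence $\ell'\to r'\in\mathsf{Lab}(\mathcal B)$.

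Suppose it is critical. Then $\ell\sigma$ is active by (A4), and all subterms $u$ of $r\sigma$ are computable. Either $\lambda(\ell\sigma)=\top$, or $\ell\sigma$ is computable and $h(u)\le h(r\sigma)<h(\ell\sigma)$. In both cases, all labels in $\mathit{lab}(r\sigma)$ are below $\lambda(\ell\sigma)$, which is positive. So $\mathit{lab}(\ell\sigma)\to_{\mathsf{Fire}}\mathit{lab}(r\sigma)$.

Finally, a subterm $v$ of $t$ strictly above the redex changes by a step $v\to_{\rm in}v'$. By (A2) and the properties of $h$, we have $\lambda(v')\le\lambda(v)$. So $\mathsf{Dec}$-steps correct the labels above the redex. ∎

**Lemma 24.**

1. A reduction that consists of tame steps has only finitely many critical steps.
2. If all active subterms of $t$ are computable, then $t$ is computable.

*Proof.* Part 1 follows from Lemma 23 and Def. 5.

For part 2, the hypothesis says that $\top$ does not occur in $\mathit{lab}(t)$. By (A4), every critical redex in $t$ is computable, so every step $t\to t'$ is tame. No rule of Def. 5 introduces a label larger than all those already present. By Lemma 23, $\top$ therefore does not occur in $\mathit{lab}(t')$. By induction, every reduction from $t$ consists of tame steps, and part 1 applies. ∎

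A term is *minimal non-computable (MNC)* if it is not computable but all its proper subterms are. Every non-computable term has an MNC subterm. By Lemma 24(2), every MNC term is active.

**Lemma 25.** From every MNC term $s$ there is a finite chain of MNC terms whose last call step is critical.

*Proof.* Say that $u$ is *reached* if $u$ is MNC and there is a chain $s=s_0\Rrightarrow\cdots\Rrightarrow s_k$ of MNC terms, with $k\ge0$, such that $s_k\to_{\rm in}^*u$. Consider the following property of a term $t$:

$(\ast)$ every active non-computable subterm of $t$ is reached.

The term $s$ satisfies $(\ast)$. We show that tame steps preserve it. Let $t\to t'$ be a tame step that contracts $\ell\sigma$ to $r\sigma$. Let $u'$ be an active non-computable subterm of $t'$. There are three cases for its position.

- *It is parallel to the contractum, or at or below a variable position of $r$.* Then $u'$ is also a subterm of $t$, so it is reached.
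- *It is strictly above the contractum.* Then $u\to_{\rm in}u'$ for the corresponding subterm $u$ of $t$. This $u$ is non-computable, and it is active by (A2). So $u$ is reached. The arguments of $u'$ are reducts of those of $u$, hence computable. So $u'$ is reached.
- *We have $u'=r|_p\sigma$ for a non-variable position $p$ of $r$.* Then $r\sigma$ is not computable, so the tame step is non-critical. The redex $\ell\sigma$ is non-computable, and it is active by (A3). So it is reached, and $x\sigma$ is computable for all variables $x$ of $\ell$. Since the instance does not fork, every active proper subterm of $u'$ lies within some $x\sigma$. By Lemma 24(2), the arguments of $u'$ are computable, so $u'$ is MNC. By (A1), $p$ is a call position. The corresponding call step shows that $u'$ is reached.

Now take a reduction from $s$ with infinitely many critical steps. By Lemma 24(1), it has a first step that is not tame. This step is critical, and it contracts some $\ell\sigma$ to a non-computable term $r\sigma$. The redex is non-computable, and it is active by (A4). By $(\ast)$ it is reached, so all $x\sigma$ are computable.

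An MNC subterm of $r\sigma$ therefore has the form $r|_p\sigma$ for a non-variable position $p$ of $r$. It is active, so $p$ is a call position. Extending the chain that reaches $\ell\sigma$ by the critical call step to $r|_p\sigma$ gives the required chain. ∎

*Proof of Thm. 11.* A non-terminating term is non-computable, so an MNC term exists. Apply Lemma 25 repeatedly and concatenate the resulting chains. ∎

## Appendix B: Optimality

*Proof of Thm. 15.*

**(a) ⇒ (b).** If no symbol of $X$ occurs in $\mathcal B$, then $\mathsf{Lab}(\mathcal B)=\mathcal B$, and $\mathcal R=\mathsf{Fire}\cup\mathsf{Dec}$ lies above $\mathcal B$. Every pair of $\mathcal R$ decreases the label of the root, so there is no infinite chain. By (a), $\mathcal R/\mathcal B$ terminates. Hence so does $\mathsf{Fire}/(\mathcal B\cup\mathsf{Dec})$.

**(b) ⇒ (c)** is a special case.

**(d) ⇒ (e).** The system $\mathcal C_\varepsilon$ is finite, lies above $\mathcal B$, and has no pairs.

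**(c) ⇒ (a) and (e) ⇒ (d).** Let $\mathcal R$ lie above $\mathcal B$. In the second case, $\mathcal R$ is finite and $\mathcal B$ is quasi-terminating. The auxiliary symbols below are chosen fresh for $\mathcal R\cup\mathcal B$.

Call a term *good* if all its subterms with tracked root are terminating. We claim that good terms are terminating.

For a terminating term $u$, let $N(u)=\{u'\mid u\to_{\mathcal B}^*\cdot\to_{\mathcal R}u'\}$, and let $g(u)=\sup\{g(u')+1\mid u'\in N(u)\}$. As with $h$, the value $g$ does not increase under $\mathcal B$-steps or when passing to a subterm, and it decreases under $\mathcal R$-steps.

Define a map $I$ on good terms by $I(f(\vec t))=f(I(\vec t))$ for $f\notin\mathcal D$. For a term $u$ with tracked root, define $I(u)$ as follows.

- Under (c), let $I(u)=\mathsf a_{1+g(u)}$, with $\kappa$ large enough.
- Under (e), the set $N(u)$ is finite. List it as $u_1,\dots,u_k$ according to a fixed total order on terms, and let $I(u)=\mathsf{or}(I(u_1),\dots\mathsf{or}(I(u_k),\mathsf{nil})\dots)$. On terminating terms this is a recursion on $g$ and then on size.

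Consider a step $t\to t'$ from a good term.

*Suppose no tracked symbol occurs at or above the redex position.* Then the step uses a rule of $\mathcal B$, and this rule contains no tracked symbols. So $t'$ is good, and $I(t)\to_{\mathcal B}I(t')$.

*Otherwise* the step rewrites a maximal subterm $u$ with tracked root to some $u'$. Then $u'$ is terminating, so $t'$ is good. There are two subcases.

- It is an $\mathcal R$-step. Under (c), all labels in $I(u')$ are at most $1+g(u')<1+g(u)$, so $I(u)\to_{\mathsf{Fire}}I(u')$. Under (e), we have $u'\in N(u)$, so $I(u)\to_{\mathcal C_\varepsilon}^+I(u')$.
- It is a $\mathcal B$-step. Then it takes place below the root of $u$, so $u'$ has a tracked root and $N(u')\subseteq N(u)$. Hence $I(u)$ rewrites to $I(u')$ by at most one $\mathsf{Dec}$-step under (c), and by deleting list entries with $\mathcal C_\varepsilon$ under (e).

A reduction from a good term with infinitely many $\mathcal R$-steps would thus contradict (c) or (e), respectively. This proves the claim.

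It follows that every minimal non-terminating term $s$ has a tracked root. Its arguments are terminating, so a reduction from $s$ with infinitely many $\mathcal R$-steps has a first root step:
$$s\to_{\rm in}^*\ell\sigma\to r\sigma.$$
This step uses a rule of $\mathcal R$, because tracked symbols do not occur in $\mathcal B$. The term $r\sigma$ is non-terminating, and all $x\sigma$ are terminating. So a minimal non-terminating subterm of $r\sigma$ has the form $r|_p\sigma$ for a non-variable position $p$, and by the claim $p$ is a call position. Repeating the argument gives an infinite chain whenever $\mathcal R/\mathcal B$ does not terminate. ∎
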